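\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\Pois}{\mathrm{Pois}}

\title{Coloring Random Lifts by Peeling and Cycle Counts:\\
Counterexamples to Two Conjectures of Amit, Linial, and Matou\v{s}ek}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amit, Linial, and Matou\v{s}ek proved that a random lift of a graph with chromatic number $\chi$ has chromatic number $\Omega(\sqrt{\chi/\log\chi})$ with high probability. They conjectured that this can be raised to $\Omega(\chi/\log\chi)$, and that the chromatic number of a random lift always concentrates on one value. We disprove both conjectures. For the first, we show that their square-root bound is optimal up to a constant factor. We also prove that the first conjecture becomes true when $\chi$ is replaced by the fractional chromatic number, which removes a logarithmic factor from another of their bounds.
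\end{abstract}

\tableofcontents

\section{Introduction}

We consider the number of colors needed for a random lift of a fixed base graph $H$. Such a lift replaces each vertex of $H$ by $n$ vertices, and each edge by a uniformly random perfect matching.

A coloring of $H$ pulls back to every lift, so $\chi = \chi(H)$ colors are enough. Amit, Linial, and Matou\v{s}ek \cite{ALM} asked how many of these colors can be saved. They showed that a random lift needs $\Omega(\sqrt{\chi/\log\chi})$ colors, and also $\Omega(\chi_f/\log^2\chi_f)$ colors, where $\chi_f$ is the fractional chromatic number of $H$. In the other direction, they found base graphs for which $O(\chi/\log\chi)$ colors suffice. To our knowledge, no larger saving has been exhibited since, and neither lower bound has been improved.

In this paper we close both gaps. We also decide whether the chromatic number of a random lift obeys a zero-one law.

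\subsection{Our Contribution}

We are guided by two conjectures from \cite{ALM}; see also \cite{Wit,FT}. Precise definitions appear in Section~\ref{sec:prelim}.

\begin{conjecture}[Logarithmic Saving]\label{conj:log}
There is an absolute constant $c>0$ such that, for every $H$ with $\chi(H)\ge2$, a random lift of $H$ has chromatic number at least $c\,\chi(H)/\log\chi(H)$ with high probability.
\end{conjecture}

\begin{conjecture}[Zero-One Law]\label{conj:01}
For every $H$ there is an integer $k$ such that a random lift of $H$ has chromatic number $k$ with high probability.
\end{conjecture}

Both conjectures are false, and the first fails by as much as the known lower bound permits.

\begin{theorem}[Square-Root Collapse; Informal]
For every large $\chi$, some graph of chromatic number $\chi$ has random lifts of chromatic number $O(\sqrt{\chi/\log\chi})$.
\end{theorem}

\begin{theorem}[No Zero-One Law; Informal]
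For every $k\ge3$, some graph has random lifts whose chromatic number takes each of the values $k$ and $k+1$ with probability bounded away from $0$.
\end{theorem}

Each conjecture has a correct weaker form. Random lifts always need $\Omega(\chi_f/\log\chi_f)$ colors (Theorem~\ref{thm:frac}), which is optimal. Their chromatic number always concentrates on two consecutive values (Proposition~\ref{prop:two}).

\subsection{Related Works}

\paragraph{Reduction to Short Cycles}
A related argument appears in Yu's analysis of polynomial threshold functions on noisy random lifts \cite{Yu}. That argument peels away the tree-like parts of a problem and excludes small subgraphs with more edges than vertices. What remains is a function of the short cycles, whose counts are asymptotically Poisson. We also use Poisson cycle counts, for colorings in place of polynomials.

For Conjecture~\ref{conj:01}, we make colorability depend on the short cycles and their attachments, so that the Poisson fluctuations survive in the limit. For Conjecture~\ref{conj:log}, peeling and sparsity arguments turn a partial coloring into a complete one at little cost, which cannot be done on the base graph. The base graphs themselves require separate ideas. The statements in \cite{Yu} concern regular base graphs. Poisson limits for cycles in random lifts were obtained earlier in \cite{GJR}.

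\paragraph{Chromatic Number of Random Lifts}
Work after \cite{ALM} has focused on particular base graphs. Farzad and Theis \cite{FT} showed that random lifts of $K_5$ minus an edge are $3$-colorable. Nir and P\'erez-Gim\'enez \cite{NP} located the chromatic number of random lifts of complete graphs within two values. Our two-point concentration statement is an adaptation of the method of Shamir and Spencer \cite{SS} and {\L}uczak \cite{Luc}.

\paragraph{Coloring Games and Randomized Coloring}
Graphs of degeneracy $K$ and chromatic number $K+1$ can be very sparse locally \cite{KN}. Turning a strategy in an online coloring game into a graph is also a known device, developed by Krawczyk and Walczak \cite{KW}. Our strategy rests on Katona's intersection theorem \cite{Kat}. To color the lifts, we use the equalizing coin flips of the semi-random method \cite{MR} and a layered induction in the style of \cite{ABKU}. The unique colorability argument in Lemma~\ref{lem:rigid} is of the kind used by Alon and Kahale \cite{AK}.

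\subsection{Open Questions}

\begin{enumerate}
\item Does Conjecture~\ref{conj:01} hold for regular base graphs? Our examples are far from regular.
\item How small can the base graph in Theorem~\ref{thm:collapse} be? Our bound on its size is doubly exponential in $\sqrt{\chi/\log\chi}$. Theorem~\ref{thm:frac} and the standard inequality $\chi\le\chi_f\,(1+\log|V(H)|)$ show that one exponential is necessary.
\item Does the chromatic number of a random lift converge in distribution for every base graph?
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. The base graph stays fixed while $n\to\infty$. An event holds with high probability (w.h.p.) if its probability tends to $1$ in this limit.

The fractional chromatic number $\chi_f(H)$ is the least $t$ for which some random independent set of $H$ contains each vertex with probability at least $1/t$.

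\subsection{Random Lifts and Random Permutations}

\begin{definition}[Random Lift]
A random $n$-lift $G\sim\sL_n(H)$ has vertex set $V(H)\times[n]$. The set $\{v\}\times[n]$ is the fiber of $v$, and its elements lie above $v$. For each edge $uv$ of $H$, independently, the fibers of $u$ and $v$ are joined by a uniformly random perfect matching.
\end{definition}

Let $x$ be a vertex on a cycle of length $g$ in $H$. Following the matchings once around the cycle gives a uniformly random permutation of the fiber of $x$. Its cycles of length $\ell$ correspond to the cycles of length $g\ell$ in $G$ that lie above the base cycle. We will use these classical facts; see \cite{ABT}.

\begin{fact}\label{fact:perm}
Let $Z_\ell$ be the number of cycles of length $\ell$ in a uniformly random permutation of $[n]$.
\begin{enumerate}
\item[(a)] $\EE Z_\ell=1/\ell$ for $\ell\le n$. For fixed $D$, the law of $(Z_1,\dots,Z_D)$ converges to $\bigotimes_{\ell\le D}\Pois(1/\ell)$.
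\item[(b)] The length of the cycle through a given point is uniform on $[n]$.
\item[(c)] The partition that the cycles induce on $m$ given points is distributed as the cycle partition of a uniformly random permutation of those points.
\item[(d)] The probability that all cycles have even length is at most $n^{-1/2}$.
\end{enumerate}
\end{fact}

The adjacency spectrum of a lift contains that of its base. The remaining eigenvalues are called new.

\begin{theorem}[\cite{BC}]\label{thm:spec}
Let $H$ be connected and $d$-regular with $d\ge3$, and let $\varepsilon>0$. Then w.h.p.\ all new eigenvalues of $G\sim\sL_n(H)$ have absolute value at most $2\sqrt{d-1}+\varepsilon$.
\end{theorem}

\subsection{Intersecting Families and Negative Association}

A family of sets is $t$-intersecting if any two of its members share at least $t$ elements.

\begin{theorem}[Katona \cite{Kat}]\label{thm:katona}
Let $1\le t\le s$, and let $\sF$ be a $t$-intersecting family of $s$-subsets of $[m]$. Then at least $|\sF|$ sets of size $s-t$ are contained in members of $\sF$. In particular, $|\sF|\le\binom{m}{s-t}$.
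\end{theorem}

\begin{fact}[\cite{DR}]\label{fact:NA}
Negative association has the following properties.
\begin{enumerate}
\item[(a)] Indicators of pairwise disjoint events are negatively associated.
\item[(b)] A union of independent negatively associated families is negatively associated.
\item[(c)] Non-increasing functions of disjoint subfamilies of a negatively associated family are negatively associated.
\item[(d)] A sum $A$ of negatively associated indicators satisfies $\Pr(A\le \EE A/2)\le e^{-\EE A/8}$.
\end{enumerate}
\end{fact}

\section{Main Results}

\subsection{The Square-Root Bound is Optimal}

Our first theorem refutes Conjecture~\ref{conj:log}. It is proved in Section~\ref{sec:collapse}.

\begin{theorem}[Square-Root Collapse]\label{thm:collapse}
For every sufficiently large integer $\chi$, there is a connected graph $H$ with $\chi(H)=\chi$ such that w.h.p.\ $G\sim\sL_n(H)$ satisfies
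\[
\chi(G)\le100\sqrt{\chi/\log\chi}.
\]
\end{theorem}

The lower bound of \cite{ALM} says that, for an absolute constant $c>0$ and every $H$ with $\chi(H)=\chi\ge2$, w.h.p.\ $\chi(G)\ge c\sqrt{\chi/\log\chi}$. The two bounds together solve the extremal problem up to a constant factor.

\begin{corollary}
Let $\kappa(\chi)$ be the least $k$ such that some graph of chromatic number $\chi$ has random lifts that are $k$-colorable w.h.p. Then $\kappa(\chi)=\Theta(\sqrt{\chi/\log\chi})$ as $\chi\to\infty$.
\end{corollary}

\subsection{Failure of the Zero-One Law}

Our second theorem refutes Conjecture~\ref{conj:01}. It is proved in Section~\ref{sec:01}.

\begin{theorem}[No Zero-One Law]\label{thm:01}
There is a constant $p\in(1/5,4/5)$ with the following property. For every $k\ge3$, there is a connected graph $H_k$ such that $G\sim\sL_n(H_k)$ satisfies
\[
\Pr(\chi(G)=k)\to p,\qquad \Pr(\chi(G)=k+1)\to1-p.
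\]
\end{theorem}

No base graph can spread the chromatic number over more values, as we check in Section~\ref{sec:two}.

\begin{proposition}[Two-Point Concentration]\label{prop:two}
For every $H$ there are integers $k_n$ such that w.h.p.\ $G\sim\sL_n(H)$ has $\chi(G)\in\{k_n,k_n+1\}$.
\end{proposition}

\subsection{An Optimal Bound via the Fractional Chromatic Number}

Our last theorem improves the bound $\Omega(\chi_f/\log^2\chi_f)$ of \cite{ALM}. It is proved in Section~\ref{sec:frac}.

\begin{theorem}[Fractional Lower Bound]\label{thm:frac}
For every $H$, w.h.p.\ $G\sim\sL_n(H)$ satisfies
\[
\chi(G)\ge\frac{\chi_f(H)}{8\log\chi_f(H)+10}.
\]
\end{theorem}

The order of this bound cannot be improved, since random lifts of $K_m$ have chromatic number $O(m/\log m)$ \cite{ALM,NP}.

\subsection{Proof Overview of the Square-Root Collapse}

We build a graph $H$ with $\chi(H)=K+1$ in which every vertex has at most $K$ earlier neighbors, called parents. Every vertex also has a list of $s$ colors from a palette of size $3s$, where $K\approx s^2\log s$. Two typical lists would share $s/3$ colors. In $H$, however, the overlaps between the list of a vertex and the lists of its parents add up to at most $K$.

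A randomized greedy procedure on the lift then colors all but an $e^{-\Omega(\sqrt s)}$ fraction of the vertices from their lists. This is not yet enough, because $H$ is so large that the uncolored vertices may still span a dense graph.

We therefore peel the uncolored set. Each round removes the vertices with at most one remaining parent. These form a forest, which costs two new colors. The lift has few short cycles, so the parents of a typical vertex behave independently, and each round roughly squares the fraction of vertices that remain. After $O(s)$ rounds the remainder is so small that it has barely more edges than vertices, and three more colors finish the job.

\section{Tools for Random Lifts}

The following lemma plays the role of the exclusion of bicycles in \cite{Yu}. Part (b) allows a few more edges than vertices, and in return it applies to sets of small linear size.

\begin{lemma}\label{lem:sparse}
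Let $H$ have $h$ vertices, and fix $r\ge1$. Then w.h.p.\ $G\sim\sL_n(H)$ has the following properties.
\begin{enumerate}
\item[(a)] At most $\sqrt n$ vertices lie within distance $r$ of a cycle of length at most $2r$.
\item[(b)] Every set of $j$ vertices with $1\le j\le(20h)^{-4}n$ spans fewer than $5j/4$ edges, and induces a $3$-colorable graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $m\le n/2$ given pairs of vertices are all edges of $G$ with probability at most $(n-m)^{-m}\le(2/n)^m$. The expected number of cycles of length $t$ is therefore at most $(2h)^t$ for each fixed $t$. Degrees are bounded by $h$, so the expected number of vertices in (a) is $O(1)$. Markov's inequality gives (a).

For (b), put $m=\lceil5j/4\rceil$. The probability that some $j$ vertices span at least $m$ edges is at most
\[
\binom{hn}{j}\binom{\binom j2}{m}\Big(\frac2n\Big)^m
\le\Big(\frac{ehn}{j}\Big)^j\Big(\frac{ej}{n}\Big)^{5j/4}
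\le\Big(10h\,(j/n)^{1/4}\Big)^j .
\]
In the stated range this is at most $2^{-j}$, and it tends to $0$ for each fixed $j$. The sum over $j$ thus tends to $0$. Given the edge bound, every nonempty subset of such a set has a vertex with at most two neighbors in that subset. Removing these vertices one at a time and coloring in reverse order uses three colors.
\end{proof}

\section{Proof of the Square-Root Collapse}\label{sec:collapse}

Throughout this section $K$ is sufficiently large and $s=\lceil9\sqrt{K/\log K}\rceil$. Then $\log s\ge0.4\log K$, and hence
\begin{equation}\label{eq:param}
K\le\frac{s^2\log s}{32}.
\end{equation}
Let $\sS$ be the family of all $s$-subsets of $[3s]$. Note that $|\sS|<8^s$.

\subsection{Construction of the Base Graph}

\begin{lemma}\label{lem:cheap}
For any families $\sF_1,\dots,\sF_K\subseteq\sS$, there is a set $S\in\sS$ with
\[
\sum_{c:\,S\in\sF_c}\ \min_{T\in\sF_c}|S\cap T|\le K.
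\]
\end{lemma}

\begin{proof}
For $1\le t\le s$, let $\sF_{c,t}$ consist of those $S\in\sF_c$ that meet every member of $\sF_c$ in at least $t$ elements. This family is $t$-intersecting. For $1\le j\le s$ we have $\binom{3s}{j-1}/\binom{3s}{j}=j/(3s-j+1)<1/2$. Theorem~\ref{thm:katona} therefore gives
\[
|\sF_{c,t}|\le\binom{3s}{s-t}\le2^{-t}|\sS|.
\]
The sum in the statement is the number of pairs $(c,t)$ with $S\in\sF_{c,t}$. Its average over $S\in\sS$ is at most $K\sum_{t\ge1}2^{-t}=K$.
\end{proof}

\begin{proposition}\label{prop:base}
There is a graph $H$ with an acyclic orientation, and with a list $S_v\in\sS$ at each vertex $v$, that satisfies the following. Call the out-neighbors of a vertex its parents.
\begin{enumerate}
\item[(a)] Every $v$ has at most $K$ parents, and $\sum_{u\text{ parent of }v}|S_u\cap S_v|\le K$.
\item[(b)] $|V(H)|\le K^{K8^s}$.
\item[(c)] $\chi(H)=K+1$.
\end{enumerate}
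\end{proposition}

\begin{proof}
A \emph{history} is a sequence $v=((T_1,c_1),\dots,(T_j,c_j))$ of distinct elements of $\sS\times[K]$, possibly empty. Its length is at most $K|\sS|<K8^s$. Put $\sF_c(v)=\{T_i:c_i=c\}$. For each history $v$, fix a set $S_v$ given by Lemma~\ref{lem:cheap} for these $K$ families. Call a color $c\in[K]$ \emph{blocked} at $v$ if $S_v\in\sF_c(v)$. If $c$ is not blocked, then appending $(S_v,c)$ to $v$ gives another history, which we denote by $v*c$.

The vertices of $H$ are the histories that can be reached from the empty one by steps $v\mapsto v*c$. They form a rooted tree of depth less than $K8^s$ with at most $K$ branches at each node. This gives (b).

Let $v=((T_1,c_1),\dots,(T_j,c_j))$ be a vertex, and let $v_i$ be its prefix of length $i-1$. By construction, $v_i$ is a vertex and $S_{v_i}=T_i$. For each color $c$ blocked at $v$, choose an index $i$ with $c_i=c$ that minimizes $|S_v\cap T_i|$, and make $v_i$ a parent of $v$. This defines the edges of $H$. Different colors give different parents, and parents are shorter histories. So $H$ is simple and the orientation is acyclic. Property (a) is the defining property of $S_v$.

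Coloring greedily in order of length gives $\chi(H)\le K+1$. Now let $\phi:V(H)\to[K]$ be any map. Start at the empty history, and move from $v$ to $v*\phi(v)$ for as long as $\phi(v)$ is not blocked at $v$. Lengths are bounded, so we reach a vertex $v$ at which $c=\phi(v)$ is blocked. Along the way we have ensured that $c_i=\phi(v_i)$ for every $i$. The parent $v_i$ chosen for the color $c$ therefore has $\phi(v_i)=c=\phi(v)$. Hence $\phi$ is not a proper coloring, which proves (c).
\end{proof}

\subsection{Auxiliary Results}

Fix the graph $H$ of Proposition~\ref{prop:base}. Every lift inherits its orientation. For $v\in V(H)$, let $\mathcal T_v$ be the finite tree whose vertices are the directed paths of $H$ starting at $v$. A path lies above its last vertex, and its parents are its extensions by one edge. The root is the path of length $0$.

Both in a lift and in these trees, a vertex above $v$ has exactly one parent above each parent of $v$. We define one coloring procedure that runs on either kind of graph.

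Call a color $a\in S_v$ \emph{light} for $v$ if it lies in the lists of at most $2K/s$ parents of $v$. By Proposition~\ref{prop:base}(a), at least $s/2$ colors are light for $v$.

\begin{definition}[Partial Coloring]\label{def:proc}
Process every vertex after its parents, using fresh randomness each time. At a vertex $x$ above $v$, do the following.
\begin{enumerate}
\item For each color $a$ that is light for $v$, toss an independent coin that succeeds with probability $s^{-1/2}/f_v(a)$.
\item Call a light color available if its coin succeeds and no parent of $x$ has that color.
\item If at least $\sqrt s/4$ colors are available, give $x$ one of them uniformly at random. Otherwise leave $x$ uncolored.
\end{enumerate}
Here $p_u(a)$ is the probability that the procedure gives color $a$ to the root of $\mathcal T_u$, and
\[
f_v(a)=\prod_{u\text{ parent of }v}(1-p_u(a)).
\]
\end{definition}

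The numbers $f_v(a)$ and $p_v(a)$ are defined recursively along the orientation of $H$. The partial coloring is always proper, and it uses only colors in $[3s]$.

\begin{lemma}\label{lem:greedy}
For every $v\in V(H)$, the coin probabilities are at most $1$, and $p_v(a)\le4/s$ for all $a$. The root of $\mathcal T_v$ is uncolored with probability at most $e^{-\sqrt s/16}$.
\end{lemma}

\begin{proof}
Assume the statement for all vertices earlier than $v$. We have $p_u(a)=0$ when $a\notin S_u$. For a light color $a$, the inequality $1-z\ge e^{-2z}$ on $[0,1/2]$ and \eqref{eq:param} give
\[
f_v(a)\ge(1-4/s)^{2K/s}\ge e^{-16K/s^2}\ge s^{-1/2}.
\]
So the coins are well defined.

The parents of the root of $\mathcal T_v$ are the roots of disjoint copies of the trees $\mathcal T_u$. Their outcomes are thus independent, and each light color is available at the root with probability exactly $s^{-1/2}$. An available color is selected with conditional probability at most $4/\sqrt s$. This gives $p_v(a)\le4/s$.

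Let $A$ be the number of available colors at the root, so that $\EE A\ge\sqrt s/2$. Consider the indicators that a given parent has a given color, together with the indicators that a given coin fails. By Fact~\ref{fact:NA}(a,b), they are negatively associated. The availability of $a$ is a non-increasing function of the indicators that involve $a$. Fact~\ref{fact:NA}(c,d) now gives $\Pr(A<\sqrt s/4)\le e^{-\sqrt s/16}$.
\end{proof}

Next we peel. Let $U_0$ be the set of uncolored vertices, and put
\[
U_{j+1}=\{x\in U_j: x\text{ has at least two parents in }U_j\}.
\]

\begin{lemma}\label{lem:peel}
Each set $U_j\setminus U_{j+1}$ induces a forest. For every $v$ and $j$, the root of $\mathcal T_v$ lies in $U_j$ with probability at most $2^{-2^j}$.
\end{lemma}

\begin{proof}
The orientation is acyclic, so every cycle has a vertex whose two neighbors on the cycle are both its parents. No vertex of $U_j\setminus U_{j+1}$ has two parents in $U_j$. This proves the first claim.

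Let $q_j$ be the maximum over $v$ of the probability in the second claim. Whether a vertex lies in $U_j$ depends only on the randomness at the vertices reachable from it by directed paths. For different parents of the root these sets are disjoint. A union bound over pairs of parents gives $q_{j+1}\le K^2q_j^2$, that is,
\[
K^2q_{j+1}\le(K^2q_j)^2.
\]
By Lemma~\ref{lem:greedy} and \eqref{eq:param}, we have $K^2q_0\le s^6e^{-\sqrt s/16}\le1/2$ for large $K$. Induction yields $K^2q_j\le2^{-2^j}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:collapse}}

Set $K=\chi-1$, take $H$ as above, and write $h=|V(H)|$. Fix a lift $G$ with both properties of Lemma~\ref{lem:sparse} for $r=h$. We show that $\chi(G)\le11s+3$ when $n$ is large.

Call a vertex $x$ of $G$ \emph{tree-like} if distinct directed paths from $x$ have distinct endpoints. Directed paths have length less than $h$. A vertex that is not tree-like therefore lies within distance $h$ of a cycle of length at most $2h$, and there are at most $\sqrt n$ such vertices. If $x$ is tree-like and lies above $v$, then the part of $G$ reachable from $x$ is a copy of $\mathcal T_v$.

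Run the procedure of Definition~\ref{def:proc} on $G$, and peel for $4s$ rounds. By Lemma~\ref{lem:peel},
\[
\EE|U_{4s}|\le hn\,2^{-16^s}+\sqrt n,
\]
where the expectation is over the procedure only. Proposition~\ref{prop:base}(b) and \eqref{eq:param} give $\log_2h\le K8^s\log_2K\le s^48^s$. For large $K$ it follows that $h\,2^{-16^s}\le\frac12(20h)^{-4}$. So for large $n$, some outcome of the procedure has $|U_{4s}|\le(20h)^{-4}n$.

Fix this outcome. The vertices outside $U_0$ use $3s$ colors. Each of the $4s$ forests $U_j\setminus U_{j+1}$ with $0\le j<4s$ receives two new colors. By Lemma~\ref{lem:sparse}(b), three further colors suffice for $U_{4s}$. In total,
\[
\chi(G)\le11s+3\le100\sqrt{\chi/\log\chi}
\]
for large $\chi$. Finally, replace $H$ by a connected component with chromatic number $\chi$. A random lift of that component is a subgraph of a random lift of $H$, so the bound persists. \qed

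\section{Proof of Failure of the Zero-One Law}\label{sec:01}

\subsection{Construction of the Base Graph}

Fix $k\ge3$ and let $M=36k^2$. The graph $H_k$ is built from three disjoint pieces:
\begin{itemize}
\item a complete $k$-partite graph with parts of size $M$, with a marked vertex $w_i$ in part $i$;
\item a $4$-cycle with a marked vertex $x$;
\item a triangle.
\end{itemize}
Join each vertex of the $4$-cycle to all $w_i$ with $3\le i\le k$. Join each vertex of the triangle to $x$ and to all $w_i$ with $4\le i\le k$.

This graph is connected. It has a $(k+1)$-coloring: give part $i$ color $i$, color the $4$-cycle with $1$ and $2$ so that $x$ gets $1$, and color the triangle with $2$, $3$, and $k+1$. Hence every lift is $(k+1)$-colorable.

Let $G\sim\sL_n(H_k)$, and let $P_i$ be the set of $Mn$ vertices above part $i$.

\subsection{Auxiliary Results}

\begin{lemma}\label{lem:rigid}
W.h.p., every proper coloring of $G[P_1\cup\dots\cup P_k]$ with at most $k$ colors has color classes $P_1,\dots,P_k$.
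\end{lemma}

\begin{proof}
For $i\ne j$, the graph between $P_i$ and $P_j$ is a random lift of $K_{M,M}$, whose eigenvalues are $\pm M$ and $0$. By Theorem~\ref{thm:spec}, w.h.p.\ the second singular value of its biadjacency matrix is at most $3\sqrt M=M/(2k)$. The expander mixing lemma then gives
\begin{equation}\label{eq:mix}
\Big|e(A,B)-\frac{|A||B|}{n}\Big|\le\frac{M}{2k}\sqrt{|A||B|}
\qquad\text{for all }A\subseteq P_i,\ B\subseteq P_j .
\end{equation}
In particular, if $e(A,B)=0$, then the densities of $A$ in $P_i$ and of $B$ in $P_j$ have product at most $1/(4k^2)$.

Consider a proper coloring with at most $k$ colors. A most frequent color of $P_i$ has density at least $1/k$ there, and so has density at most $1/(4k)$ in every other part. These $k$ colors are therefore distinct, and we may assume that the one for $P_i$ is $i$. Let $B_j$ be the set of vertices of $P_j$ whose color is not $j$. Then $|B_j|\le Mn/4$.

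Choose $i\ne j$ so that the set $A$ of vertices of $P_i$ with color $j$ is as large as possible. Then $|B_j|\le k|A|$, and all neighbors of $A$ in $P_j$ lie in $B_j$. By \eqref{eq:mix},
\[
M|A|=e(A,B_j)\le\frac{M|A|}{4}+\frac{M\sqrt k}{2k}|A|\le\frac34M|A|.
\]
So $A$ is empty, as required.
\end{proof}

Let $X$ be the fiber of $x$. Let $\sigma$ be the permutation of $X$ defined by the $4$-cycle, and let $\rho$ be the permutation defined by the triangle on one of its fibers. A cycle $Q$ of $\rho$ of length $\ell$ corresponds to a cycle of $G$ with $3\ell$ vertices, each of which has one neighbor in $X$. Let $N(Q)\subseteq X$ be the set of these neighbors.

The sets $N(Q)$ are jointly independent of $\sigma$. Given the matchings above the triangle, each $N(Q)$ is a union of three independent uniformly random $\ell$-subsets of $X$. For any fixed $W\subseteq X$, the conditional probability therefore satisfies
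\begin{equation}\label{eq:inside}
\Pr(N(Q)\subseteq W)\le(|W|/n)^{3\ell}.
\end{equation}

Let $\sA$ be the event that some map $\phi:X\to\{1,2\}$ is constant on every cycle of $\sigma$, and is non-constant on $N(Q)$ for every cycle $Q$ of $\rho$ of odd length.

\begin{lemma}\label{lem:reduce}
If the conclusion of Lemma~\ref{lem:rigid} holds, then $\chi(G)=k$ on $\sA$, and $\chi(G)=k+1$ otherwise.
\end{lemma}

\begin{proof}
We have $\chi(G)\ge k$, and in any $k$-coloring we may assume that $P_i$ has color $i$. The vertices above the $4$-cycle can then use exactly the colors $1$ and $2$. They form disjoint even cycles, on which every fourth vertex lies in $X$. Their proper colorings thus correspond to the maps $\phi:X\to\{1,2\}$ that are constant on the cycles of $\sigma$.

Given $\phi$, a vertex above the triangle with neighbor $z\in X$ can use exactly the two colors in $\{1,2,3\}\setminus\{\phi(z)\}$. A cycle with lists of size two is colorable unless it is odd and all its lists are equal \cite{ERT}. Indeed, the case of equal lists is clear. If adjacent vertices $y,y'$ have different lists, give $y$ a color missing from the list of $y'$, and color greedily around the cycle so as to end at $y'$. Hence $\phi$ extends to $G$ if and only if it is non-constant on $N(Q)$ for every odd $Q$.
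\end{proof}

We now show that only the short cycles matter. Define $\sA_D\supseteq\sA$ in the same way as $\sA$, but using only the odd cycles $Q$ of length at most $D$.

\begin{lemma}\label{lem:short}
$\lim_{D\to\infty}\limsup_{n\to\infty}\Pr(\sA_D\setminus\sA)=0$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. The sum of $1/\ell$ over odd $\ell$ diverges. By Fact~\ref{fact:perm}(a), there is thus a constant $D_0$ such that, for large $n$, the permutation $\rho$ has an odd cycle of length at most $D_0$ with probability at least $1-\delta$. Choose such a cycle $Q_0$ by a rule that depends only on $\rho$.

Put $\eta=\delta/(3D_0)$, and call a cycle of $\sigma$ large if its length is at least $\eta n$. By Fact~\ref{fact:perm}(b), the probability that $N(Q_0)$ meets a cycle that is not large is at most $3D_0\eta=\delta$.

There are at most $1/\eta$ large cycles. By Fact~\ref{fact:perm}(a) and \eqref{eq:inside}, the probability that $N(Q)$ misses a large cycle for some $Q$ of length greater than $D$ is at most
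\[
\frac1\eta\sum_{\ell>D}\frac{(1-\eta)^{3\ell}}{\ell}.
\]
This is at most $\delta$ for all sufficiently large $D\ge D_0$.

Outside these three exceptional events, $N(Q)$ meets every cycle of $\sigma$ that $N(Q_0)$ meets, for every $Q$ of length greater than $D$. A map $\phi$ witnessing $\sA_D$ is non-constant on $N(Q_0)$, and hence on all these sets $N(Q)$. It therefore witnesses $\sA$, and $\Pr(\sA_D\setminus\sA)\le3\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:01}}

By Lemmas~\ref{lem:rigid} and~\ref{lem:reduce}, it suffices to show that $\Pr(\sA)$ converges to a limit in $(1/5,4/5)$. Note that $\Pr(\sA)$ does not depend on $k$.

\paragraph{Existence of the limit.}
Fix $D$, and condition on fixed values $z=(z_1,\dots,z_D)$ of the cycle counts of $\rho$. The odd cycles of length at most $D$ send $m=\sum_{\ell\text{ odd}}3\ell z_\ell$ edges to $X$. Their endpoints are distinct with probability $1-O(m^2/n)$, and they are independent of $\sigma$. The event $\sA_D$ is determined by the partition that $\sigma$ induces on these endpoints. By Fact~\ref{fact:perm}(c), its conditional probability converges to a number $g_D(z)$.

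Fact~\ref{fact:perm}(a) then shows that $\Pr(\sA_D)$ converges to $p_D=\EE\,g_D(Z)$, where $Z\sim\bigotimes_{\ell\le D}\Pois(1/\ell)$. The sequence $p_D$ is non-increasing. By Lemma~\ref{lem:short}, $\Pr(\sA)$ converges to $p=\lim_D p_D$.

\paragraph{Upper bound.}
The permutation $\rho$ has a fixed point $Q$ with probability tending to $1-e^{-1}$. By Fact~\ref{fact:perm}(c), three distinct points lie on one cycle of $\sigma$ with probability $1/3$. If this happens for $N(Q)$, then $\sA$ fails. Hence $p\le1-(1-e^{-1})/3<4/5$.

\paragraph{Lower bound.}
Let $\phi$ equal $1$ on the cycle of $\sigma$ through a given point, and $2$ elsewhere. Write the length of this cycle as $\alpha n$. With probability tending to $1/3$ we have $\alpha\in[1/3,2/3]$, and then $\alpha^3+(1-\alpha)^3\le1/3$. Condition on such a $\sigma$. By \eqref{eq:inside}, the expected number of odd $Q$ with $\phi$ constant on $N(Q)$ is at most
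\[
\sum_{\ell\text{ odd}}\frac{\alpha^{3\ell}+(1-\alpha)^{3\ell}}{\ell}\le\sum_{\ell\text{ odd}}3^{-\ell}=\frac38.
\]
Hence $p\ge\frac13\cdot\frac58>\frac15$. \qed

\section{Proof of Two-Point Concentration}\label{sec:two}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
If $H$ is bipartite, then $\chi(G)=\chi(H)$ for every lift. Otherwise, let $k=k_n$ be the least integer with $\Pr(\chi(G)\le k)\ge1/\log n$. Then $\chi(G)\ge k$ w.h.p. Applying Fact~\ref{fact:perm}(d) to an odd cycle of $H$ shows that $k\ge3$ for large $n$.

Let $Y$ be the least number of vertices whose removal makes $G$ $k$-colorable. Exchanging the endpoints of two edges in one matching changes $Y$ by at most $2$. Exposing the $n|E(H)|$ edges one at a time therefore gives a martingale with increments at most $2$. By Azuma's inequality,
\[
\Pr(|Y-\EE Y|\ge n^{2/3})\le e^{-\Omega(n^{1/3})}.
\]
Since $\Pr(Y=0)\ge1/\log n$, it follows that $Y\le2n^{2/3}$ w.h.p. Assume this and Lemma~\ref{lem:sparse}(b). We may also assume $Y\ge1$.

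Start with a set $U$ of $Y$ vertices and a $k$-coloring of $G-U$. Whenever two adjacent vertices outside $U$ both have a neighbor in $U$, add them to $U$. After $3Y$ steps, $U$ would have $7Y$ vertices and at least $9Y$ edges, contrary to Lemma~\ref{lem:sparse}(b). So the process stops earlier. At that point $G[U]$ is $3$-colorable, and the outside neighbors of $U$ form an independent set. Give these neighbors the color $k+1$, and color $U$ with $1,2,3$. This is a proper $(k+1)$-coloring of $G$.
\end{proof}

\section{Proof of the Fractional Lower Bound}\label{sec:frac}

As in \cite{ALM}, we begin with a first moment estimate. We apply it to all color classes at once and then round randomly.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Fix $k\le|V(H)|$ and a nonempty set $U\subseteq V(H)$, and put $b=\log k+1$. Consider any assignment of colors from $[k]$ to the vertices above $U$. Let $\mu_v(a)$ be the fraction of the fiber of $v$ that has color $a$. Give each edge $uv$ of $H[U]$ the weight
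\[
w(uv)=\sum_{a\in[k]}\mu_u(a)\mu_v(a),
\]
and let $w(U)$ be the total weight.

For an edge $uv$, list the colors of the partners of the $n$ vertices above $u$. This list is distributed as $n$ independent samples from $\mu_v$, conditioned on having empirical distribution $\mu_v$. That is the most likely empirical distribution, so the conditioning event has probability at least $(n+1)^{-k}$. The matching above $uv$ thus has no monochromatic edge with probability at most
\[
(n+1)^k\prod_{a}(1-\mu_v(a))^{n\mu_u(a)}\le(n+1)^ke^{-n\,w(uv)}.
\]
The matchings are independent, and there are $k^{n|U|}$ assignments. So the probability that some proper assignment has $w(U)>b|U|$ is at most $(n+1)^{k|E(H)|}e^{-n|U|}=o(1)$. W.h.p., then, no such assignment exists for any $k$ and $U$.

Assume this, and take a proper coloring of $G$ with $k=\chi(G)$ colors. Every nonempty $U$ has a vertex of weighted degree at most $2b$ in $H[U]$. We can therefore order $V(H)$ so that the edges from each vertex to earlier vertices have total weight at most $2b$.

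Now give each $v\in V(H)$ an independent label drawn from $\mu_v$. Call $v$ good if at most $4b$ of its earlier neighbors have the same label. The expected number of such neighbors is at most $2b$, so $v$ is good with probability at least $1/2$. The good vertices with a given label can be colored greedily with $\lfloor4b\rfloor+1$ colors. This splits the good vertices into $k(\lfloor4b\rfloor+1)$ independent sets, some possibly empty. A uniformly random one of these sets contains any given vertex with probability at least $1/(2k(4b+1))$. Hence
\[
\chi_f(H)\le2k(4b+1)=k\,(8\log k+10).
\]
If $k\le\chi_f(H)$, the theorem follows from $\log k\le\log\chi_f(H)$. If $k>\chi_f(H)$, it is immediate.
\end{proof}

\end{document}
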